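\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amssymb,amsmath}

\newcommand{\pa}{\partial}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Localized two-component waves of the Born-Infeld equation at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Born-Infeld equation $U_{tt}-CU_{zz}=-AU_t^2U_{zz}-\sigma U_z^2U_{tt}+BU_zU_tU_{zt}$, $C>0$, has classical solutions that stay localized in a uniformly moving frame. No smallness or hyperbolicity is assumed. Such waves exist exactly when $B=A+\sigma$, their velocity is $\pm\sqrt C$, and none of them is a periodic or quasi-periodic breather. Localized waves that change their shape exist if and only if $B=A+\sigma\neq0$ and $A>\sigma$. In that case we construct exact two-component waves whose components exchange places, and show that $(A-\sigma)U_z^2=2$ is the sharp amplitude threshold.

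\vskip+0.2cm
\emph{Keywords:} Born-Infeld equation, Two-component nonlinear waves, Breathers, Riemann invariants.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a nonlinear field is whether it can carry a pulse with internal dynamics. A single-component solitary wave moves with a frozen profile. A two-component wave has more freedom: its components may beat against each other, as in a breather, or rearrange themselves while the pulse stays confined. We examine both possibilities for the Born-Infeld equation \cite{BI,Wh} with general coefficients,
\begin{equation}\label{bi}
U_{tt}-CU_{zz}=-AU_t^2U_{zz}-\sigma U_z^2U_{tt}+BU_zU_tU_{zt},
\end{equation}
where $C>0$ and $A,B,\sigma$ are real. In the classical case $A=\sigma=C=1$, $B=2$, the collision of two travelling waves is known explicitly \cite{BC}.

Adamashvili \cite{Ad} (see also the review \cite{Ad2}) applied a perturbative reduction to Eq.~\eqref{bi} and proposed a small two-component vector breather of the form
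\begin{equation}\label{pulse}
U=\operatorname{sech}\Big(\frac{t-z/V}{T}\Big)\sum_{j=1,2}\mathfrak A_j\cos(k_jz-\omega_jt).
\end{equation}
That derivation is formal, and it degenerates. In the notation of \cite{Ad}, its Eqs.~(6), (11) and (12) give $(\omega\pm\Omega_\pm)^2=C(k\pm Q_\pm)^2$. Both dispersion coefficients in its Eq.~(19) then vanish, and its final formulas (21) and (22) involve division by zero.

The closest rigorous result is that of Alejo and Mu\~noz \cite{AM}. For the classical coefficients, they proved that solutions which remain small in $H^{s+1}\times H^s$, $s>1/2$, decay in the region $|z|\lesssim|t|/\log^2|t|$. This excludes small standing breathers. Under the null condition, which here reads $B=A+\sigma$, small decaying data give global solutions \cite{Zha}. Large travelling waves are stable under hyperbolicity hypotheses that keep $(A-\sigma)U_z^2$ below $2$ \cite{CS}; see \cite{AW} for Lorentz-invariant equations. At large amplitude Eq.~\eqref{bi} can change type, and these results do not apply. For spatially periodic solutions of a different mixed-type equation, the $p$-system, rigidity was proved by Bialy and Mironov \cite{Bia,BM}.

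By a \emph{localized wave} with velocity $V$ we mean a nonconstant solution $U\in C^2(\mathbb R^2)$ such that
\begin{equation}\label{loc}
\lim_{|x|\to\infty}\ \sup_{t\in\mathbb R}|\nabla U(x+Vt,t)|=0 .
\end{equation}
It is \emph{rigid} if $U=\Phi(z-Vt)$. It is \emph{quasi-periodic} if $U=\mathcal U(z-Vt,\nu t)$, where $\mathcal U(x,\theta)\in C^2(\mathbb R\times\mathbb T^n)$ and the frequencies $\nu_1,\dots,\nu_n$ are rationally independent. A \emph{breather} is a quasi-periodic localized wave that is not rigid.

Our aim is to decide, for all coefficients, amplitudes and velocities, when Eq.~\eqref{bi} has localized waves, breathers, and localized waves that are not rigid. We use Riemann invariants and the hodograph transformation \cite{CF,Lax}, and sweeping by noncharacteristic curves as in John's form of Holmgren's theorem \cite{John}. The main new step is the analysis of the state at which the two characteristic speeds coincide.

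Section II gives the characteristic form of the equation and the necessary conditions for localization. Section III proves rigidity and the absence of breathers (Theorem~\ref{t1}). Section IV constructs the two-component wave (Theorem~\ref{t2}). Section V collects the results.

\section{The characteristic form of the Born-Infeld equation}

Using $\sqrt C\,t$ as time makes $C=1$ and leaves $A,B,\sigma$ and $U_z$ unchanged. The equation is invariant under $U\to-U$ and under $z\to-z$, so we take $V\ge0$. Put
$$
G=(p,q)=(U_t,U_z),\qquad a=1+\sigma q^2,\qquad \delta=A-\sigma,\qquad x=z-Vt .
$$
The subscripts $t,z$ always denote derivatives in the variables $(z,t)$. Eq.~\eqref{bi} becomes
\begin{equation}\label{sys}
ap_t-Bpq\,p_z+(Ap^2-1)q_z=0,\qquad p_z=q_t .
\end{equation}
The characteristic speeds are the roots of
$$
F(G,\lambda)=a\lambda^2+Bpq\lambda+Ap^2-1 .
$$
Where $a\ne0$ and the roots $\lambda_-\le\lambda_+$ are real, Eq.~\eqref{sys} gives
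\begin{equation}\label{char}
D_\pm p+\lambda_\mp D_\pm q=0,\qquad D_\pm=\pa_t+\lambda_\pm\pa_z .
\end{equation}
Conversely, \eqref{char} implies \eqref{sys} where $\lambda_+\neq\lambda_-$. We call the integral curves of $D_\pm$ the $\pm$ characteristics.

\emph{Contact points.} For $0<\eta<1/2$ let $\varphi=x-\eta\sqrt{1+t^2}$. On a nonempty closed set $K$ contained in a half-plane $x\le x_1$, the function $\varphi$ attains its maximum at some point $M$, which we call a contact point. The region $\Omega=\{\varphi>\varphi(M)\}$ is disjoint from $K$, and $M\in\pa\Omega$. A curve with $|dx|>\eta|dt|$ is transversal to $\pa\Omega$, and along it $\varphi$ increases with $x$.

Let $U$ be a localized wave. In a small neighbourhood $\mathcal N$ of $G=0$ the roots are smooth, $\lambda_\pm=\pm1+O(|G|^2)$, and $\lambda_-<-1/2$. Choose a Riemann invariant $R$ on $\mathcal N$, with $R(0)=0$ and $dR$ a nonvanishing multiple of $dp+\lambda_+dq$. By \eqref{char}, $R(G)$ is constant on $-$ characteristics. For large $x$ these run to $x=+\infty$ as $t$ decreases, so \eqref{loc} gives
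\begin{equation}\label{far}
R(G)=0\quad\text{for all sufficiently large }x .
\end{equation}
The set $R=0$ is a curve $p=-q+O(q^3)$. Since $F(G,1)=a(1-\lambda_+)(1-\lambda_-)$, on this curve
$$
\lambda_+=1-\tfrac12(A+\sigma-B)q^2+O(q^4).
$$

Suppose that $V\ne1$ or $B\neq A+\sigma$. Let $\Gamma_\rho$ be the arc $|q|\le\rho$ of the curve. For every small $\rho>0$ we have $\lambda_+\neq V$ at both ends of $\Gamma_\rho$, and we take $\eta$ smaller than both values of $|\lambda_+-V|$. By \eqref{loc} and \eqref{far}, the closure $K$ of $\{G\notin\Gamma_\rho\}$ lies in a half-plane $x\le x_1$.

Assume that $K$ is nonempty, with contact point $M$. Then $G\in\Gamma_\rho$ on $\overline\Omega$. The $-$ characteristics cross $\pa\Omega$ transversally, so $R(G)=0$ in a full neighbourhood of $M$. Because $M\in K$, the state $G(M)$ must be an end of $\Gamma_\rho$.

On $\overline\Omega$ we have $dp+\lambda_+dq=0$, which together with \eqref{char} gives $D_+G=0$. Follow the $+$ characteristic from $M$ in the direction of increasing $x$. It enters $\Omega$, where it is straight and carries the value $G(M)\neq0$. It never leaves $\Omega$, because $\varphi$ increases along it. It therefore runs to $x=+\infty$, contrary to \eqref{loc}.

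Thus $K$ is empty for every small $\rho$, and $G\equiv0$. This contradiction shows that every localized wave satisfies
\begin{equation}\label{null}
V=1,\qquad B=A+\sigma .
\end{equation}

\section{The rigidity of localized waves}

From now on \eqref{null} holds and $x=z-t$. Put $w=p+q$, so that rigidity means $w\equiv0$. We have
\begin{equation}\label{F}
F(G,\lambda)=\lambda^2-1+(p+\lambda q)(Ap+\sigma\lambda q),
\end{equation}
and Eq.~\eqref{bi} takes the form
\begin{equation}\label{tr}
Zw+(Ap+\sigma q)q_z\,w=0,\qquad Z=a\pa_t-(a+Bpq)\pa_z .
\end{equation}
In particular, every $C^2$ function of $x$ is a solution. Eq.~\eqref{tr} is a linear homogeneous equation for $w$ along the integral curves of $Z$. Where $w=0$,
\begin{equation}\label{Zx}
Zt=a,\qquad Zx=\delta q^2-2 .
\end{equation}
Near $G=0$ we have $\lambda_+=1$ on the line $w=0$, so this line is the curve $R=0$. By \eqref{far}, $w=0$ for all large $x$.

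We shall also use the standard Jacobian identity
\begin{equation}\label{jac}
\int(p_t\chi_z-p_z\chi_t)=0
\end{equation}
for compactly supported Lipschitz $\chi$. It follows by smoothing $p$ and integrating by parts.

\subsection{Amplitudes below the threshold}

Assume that $\delta U_z(z,0)^2<2$ for all $z$, and that $K=\operatorname{supp}w$ is nonempty. For a fixed $M_0\in K$, every contact point satisfies $\varphi(M_0)\le x(M)\le x_1$. Hence $x(M)$ lies in a compact interval independent of $\eta$.

Each line $x=\mathrm{const}$ that meets $\Omega$ does so in an interval centred at $t=0$. Since $w=0$ in $\Omega$, the function $U$ depends only on $x$ there, and $q(M)=U_z(x(M),0)$. By \eqref{Zx} and compactness, $|Zx|>\eta|Zt|$ at $M$ when $\eta$ is small. Then $Z$ is transversal to $\pa\Omega$, and \eqref{tr} gives $w=0$ near $M$. This contradicts $M\in K$, so $U$ is rigid.

\subsection{The case $B=0$}

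Here $\sigma=-A$. The previous argument covers $A\le0$. If $A>0$, we rescale $U$ to make $A=1$:
\begin{equation}\label{B0}
(1-q^2)p_t=(1-p^2)q_z,\qquad p_z=q_t .
\end{equation}
This system and \eqref{loc} are symmetric under the exchange $(t,p)\leftrightarrow(z,q)$. We first show that at every point
\begin{equation}\label{edge}
q^2=1\neq p^2\quad\Longrightarrow\quad p^2<1\ \text{ and }\ q_t\neq0 .
\end{equation}

Let $J$ be the maximal interval of the line $t=t_0$ through such a point on which $p^2\ne1$. Near $J$ the function $\zeta=1-q^2$ satisfies $\zeta_z=-2qp_t\zeta/(1-p^2)$. Hence, for $z,z_1\in J$ and $t$ near $t_0$,
$$
\zeta(z,t)=\zeta(z_1,t)\,e(z,t)
$$
with $e$ continuous and positive. It follows that $\zeta=0$ on $J$, and that $\zeta_t(z,t_0)=\zeta_t(z_1,t_0)e(z,t_0)$. So $p_z=q_t$ vanishes either everywhere or nowhere on $J$. By \eqref{loc}, $J$ is bounded, so $p^2=1$ at its ends and $p$ is not constant. Therefore $p_z\ne0$, and $p$ runs monotonically between $-1$ and $1$. This proves \eqref{edge}.

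Next consider $E=\{p^2<1,\ q>1\}$. By the symmetric form of \eqref{edge}, $q=1$ on $\pa E$. For $s>1$ let $\psi=\max(q-s,0)$ in $E$ and $\psi=0$ elsewhere. This function is locally Lipschitz and is supported in a strip $|x|\le L$. In $E$ we have $p_t=-bq_z$, where $b=(1-p^2)/(q^2-1)>0$ and $b\psi^2\le1$. Taking $\chi=\phi(z)^2\psi$ in \eqref{jac}, with a cutoff $\phi$, gives
$$
\iint\phi^2(\psi_t^2+b\psi_z^2)=-2\iint b\phi\phi'\psi\psi_z ,
\qquad\text{hence}\qquad
\iint\phi^2\psi_t^2\le\iint b\psi^2\phi'^2\le2L\int\phi'^2dz .
$$
The right side tends to zero as the cutoff is dilated. Thus $\psi_t=0$, so $\psi=0$ for every $s>1$, and $E$ is empty.

By symmetry, $(1-p^2)(1-q^2)\ge0$ everywhere. A point as in \eqref{edge} would have neighbours that violate this inequality, so $p^2=1$ if and only if $q^2=1$.

Away from the points where $p^2=q^2=1$, the speeds are $\lambda_\pm=\pm[(1-p^2)/(1-q^2)]^{1/2}$. By \eqref{char}, the function
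$$
R_0=h(p)+h(q),\qquad h(s)=\int_0^s|1-r^2|^{-1/2}dr,
$$
is constant on $-$ characteristics. It is continuous on the whole plane, vanishes exactly where $w=0$, and equals $0$ or $\pm\pi$ where $p^2=q^2=1$.

If $w\not\equiv0$, there is a point with $0<|R_0|<\pi$. Follow its $-$ characteristic backward in time. On this curve $dx=|dz|+|dt|$, and the value of $R_0$ prevents it from ending at a point with $p^2=q^2=1$. It therefore runs to $x=+\infty$, where $R_0=0$. This is impossible, so $U$ is rigid.

\subsection{Riemann invariants at the critical state}

Now let $\delta>0$ and $B\ne0$. Define
$$
q_*=\sqrt{2/\delta},\qquad G_*=(-q_*,q_*),\qquad a_*=a(G_*)=B/\delta\neq0 .
$$
At $G_*$ the speed $\lambda=1$ is a double root. For nearby states with real roots put $u=\lambda_+-1$ and $v=1-\lambda_-$, so that $u+v\ge0$. Then
\begin{equation}\label{uv}
uv=-\frac{w(Ap+\sigma q)}{a},\qquad u-v=-\frac{2a+Bpq}{a}.
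\end{equation}
At $G_*$ we have $Ap+\sigma q=-\delta q_*\neq0$, and on the line $w=0$ we have $u-v=(\delta q^2-2)/a$. The right sides of \eqref{uv} are therefore smooth local coordinates centred at $G_*$. In particular, $|G-G_*|=O(|u|+|v|)$ and $w=O(|uv|)$.

The Riemann invariants are the critical values of one explicit function. With $\gamma=2A/\delta$, set
$$
I(G,\lambda)=(p+\lambda q)^2\lambda^{-\gamma}-\frac2\delta\int_1^\lambda(s^2-1)s^{-1-\gamma}ds .
$$
By \eqref{F}, $\pa_\lambda I=-(2/\delta)\lambda^{-1-\gamma}F$. Define
$$
f=-c\,I(G,\lambda_-),\qquad g=c\,I(G,\lambda_+),\qquad c=3\delta/a_*,\qquad H_\pm=p+\lambda_\pm q .
$$
We have $I(G,1)=w^2$ and $F=a(\lambda-\lambda_+)(\lambda-\lambda_-)$. Integrating $\pa_\lambda I$ from $1$ to $\lambda_\mp$ gives
\begin{equation}\label{fg}
f=v^2\big[3u+v+O(u^2+v^2)\big],\qquad g=u^2\big[u+3v+O(u^2+v^2)\big].
\end{equation}
Since $\pa_\lambda I$ vanishes at the roots,
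\begin{equation}\label{dfg}
df=-2cH_-\lambda_-^{-\gamma}(dp+\lambda_-dq),\qquad dg=2cH_+\lambda_+^{-\gamma}(dp+\lambda_+dq).
\end{equation}

Along any $C^1$ curve of states with real roots, \eqref{dfg} also holds at a state $G_0$ with a double root $\lambda_0$. Indeed, $\lambda_\pm(G)-\lambda_0=O(|G-G_0|^{1/2})$ and $I(G_0,\lambda)-I(G_0,\lambda_0)=O(|\lambda-\lambda_0|^3)$. The variation of the root therefore contributes only $O(|G-G_0|^{3/2})$. By \eqref{char}, $f$ is constant on $+$ characteristics and $g$ is constant on $-$ characteristics, even where the two speeds coincide.

\subsection{Quasi-periodic waves}

Let $U$ be quasi-periodic. By Secs.~III\,A and III\,B we may assume $\delta>0$ and $B\neq0$. By density, \eqref{loc} and \eqref{sys} hold on $\mathbb R\times\mathbb T^n$, with $\pa_z=\pa_x$ and $\pa_t=\nu\cdot\pa_\theta-\pa_x$. Identity \eqref{jac} also holds there.

We first show that $G$ avoids the open set $\mathcal E$ of states where $F$ has negative discriminant. Let $\psi\ge0$ be smooth with compact support in $\mathcal E$, and let $\chi=\int_0^q\psi(p,s)ds$. This function vanishes near $G=0$, so it has compact support in $\mathbb R\times\mathbb T^n$. By \eqref{jac},
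$$
\int\psi(G)\,(U_{tt}U_{zz}-U_{tz}^2)=0 .
$$
Where $G\in\mathcal E$ the equation is elliptic, so the Hessian of $U$ either vanishes or has negative determinant. Since $\psi$ is arbitrary, it vanishes there. For $G_0\in\mathcal E$ the set $\{G=G_0\}$ is then open and closed, and by \eqref{loc} it is empty.

Suppose that $w\not\equiv0$, and let $x_0$ be the least number such that $w=0$ for $x\ge x_0$. On the torus $x=x_0$ the state $G$ is constant. If $\delta q^2\neq2$ there, then \eqref{tr}, \eqref{Zx} and compactness give $w=0$ for $x$ near $x_0$, which is impossible. After changing the sign of $U$ if necessary, we have $G=G_*$ at $x=x_0$. The formulas of Sec.~III\,C then apply in a thin strip $x_0-\eta\le x\le x_0$.

In this strip $u\ge0$ and $v\ge0$. To see this, note that wherever $v<0$ we have $u\ge|v|$, and \eqref{fg} gives $0<f\le4u^3$. From such a point follow a $+$ characteristic forward in time; one exists by Peano's theorem. Along it $f$ keeps a value $f_0>0$, so $v$ cannot vanish and remains negative. Hence $dx/dt=u\ge(f_0/4)^{1/3}$. The curve reaches $x=x_0$, where $f=0$, a contradiction. If $u<0$, the same argument applies to $g$ and a $-$ characteristic followed backward in time.

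By \eqref{uv}, $w$ does not change sign in the strip. But $w=\nu\cdot\pa_\theta\mathcal U$ has zero mean on every torus $x=\mathrm{const}$. So $w=0$ in the strip, contrary to the choice of $x_0$. Restoring $C$, we have proved the following result.

\begin{theorem}\label{t1}
Eq.~\eqref{bi} has a localized wave with velocity $V$ if and only if $B=A+\sigma$ and $V^2=C$. Such a wave is rigid in each of the following cases:

(a) $(A-\sigma)U_z(z,0)^2<2$ for all $z$, which is automatic if $A\le\sigma$;

(b) $B=0$;

(c) $U$ is quasi-periodic.

\noindent In particular, Eq.~\eqref{bi} has no breathers.
\end{theorem}

The pulse \eqref{pulse} satisfies \eqref{loc} and is quasi-periodic. For $\mathfrak A_1\mathfrak A_2\ne0$ and $k_1>k_2>0$, it is therefore an exact solution if and only if
\begin{equation}\label{cond}
B=A+\sigma,\qquad V^2=C,\qquad \omega_1=Vk_1,\qquad \omega_2=Vk_2 .
\end{equation}
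Its width and both amplitudes are then arbitrary, and it does not oscillate in its own frame.

\section{The two-component localized wave of the Born-Infeld equation}

Theorem~\ref{t1} leaves room for a non-rigid wave only when $B=A+\sigma\neq0$ and $\delta>0$. We now construct one for all such coefficients, with the invariants $f$ and $g$ as its two components. We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds in both directions.

\subsection{The hodograph system}

Consider the states with $u,v>0$ and $u+v$ small, and put $S=(f+g)^{1/3}$. Eq.~\eqref{fg}, and Eq.~\eqref{F} at $\lambda=\lambda_\pm$, give
\begin{equation}\label{size}
\begin{gathered}
u+v=S\,[1+O(S)],\qquad f\asymp v^2S,\qquad g\asymp u^2S,\\
H_+=q_*u\,[1+O(S)],\qquad H_-=-q_*v\,[1+O(S)].
\end{gathered}
\end{equation}
By \eqref{dfg}, the map $G\mapsto(f,g)$ is a local diffeomorphism on these states. By \eqref{size}, it is proper over a small square $0<f,g<r$, and so it is a covering of that square. The square is simply connected, so there is a smooth inverse branch $G(f,g)$ on it.

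At fixed $g$ we have $dp=-\lambda_+dq$. Using $F_q-\lambda F_p=-\delta\lambda(p+\lambda q)$ and $F_\lambda(G,\lambda_+)=a(u+v)$, we find
$$
du=\frac{\delta\lambda_+H_+}{a(u+v)}\,dq,\qquad df=2cH_-\lambda_-^{-\gamma}(u+v)\,dq .
$$
At fixed $f$ the same formulas hold with $(u,f)$ replaced by $(v,g)$ and the indices $\pm$ exchanged. Hence
\begin{equation}\label{ab}
\alpha:=-\frac{v\,u_f}{u(u+v)}=\frac{1+O(S)}{6(f+g)},\qquad
\beta:=-\frac{u\,v_g}{v(u+v)}=\frac{1+O(S)}{6(f+g)} .
\end{equation}

For small $\varepsilon>0$ we prescribe the components on the square $\Pi=(-\pi/2,\pi/2)^2$ by
$$
f=\varepsilon^3\cos^3X,\qquad g=\varepsilon^3\cos^3Y .
$$
We look for $x$ and $t$ in the form
\begin{equation}\label{xt}
dx=-Q\,dX+P\,dY,\qquad dt=\frac Qv\,dX+\frac Pu\,dY .
\end{equation}
The lines $X=\mathrm{const}$ then have $dx/dt=u$, and the lines $Y=\mathrm{const}$ have $dx/dt=-v$. They are the $+$ and $-$ characteristics, respectively. Both forms in \eqref{xt} are closed exactly when
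\begin{equation}\label{PQ}
P_X=-Q_Y=-\alpha f'(X)P+\beta g'(Y)Q .
\end{equation}
To leading order this is an Euler-Poisson-Darboux equation for $x$. To keep the characteristics from focusing, we need a solution with $P,Q>0$ on all of $\Pi$.

\subsection{A positive solution}

Introduce the integrating factors
$$
m_1=\sqrt S\exp\int_0^f\Big[\alpha(s,g)-\frac1{6(s+g)}\Big]ds,\qquad
m_2=\sqrt S\exp\int_0^g\Big[\beta(f,s)-\frac1{6(f+s)}\Big]ds .
$$
They are continuous, and satisfy $\pa_fm_1=\alpha m_1$ and $\pa_gm_2=\beta m_2$. By \eqref{ab}, both integrals are $O(S)$, so $m_j=\sqrt S\,[1+O(\varepsilon)]$. For $\hat P=m_1P$ and $\hat Q=m_2Q$, Eq.~\eqref{PQ} becomes $\hat P_X=K_1\hat Q$, $\hat Q_Y=K_2\hat P$, where, uniformly on $\Pi$,
$$
K_1=\frac{m_1}{m_2}\beta g'=-\frac{[1+O(\varepsilon)]\cos^2Y\sin Y}{2(\cos^3X+\cos^3Y)},\qquad
K_2=\frac{m_2}{m_1}\alpha f'=-\frac{[1+O(\varepsilon)]\cos^2X\sin X}{2(\cos^3X+\cos^3Y)} .
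$$
These kernels change sign. We choose the direction of integration to compensate:
\begin{equation}\label{int}
\begin{aligned}
\hat P(X,Y)&=1+\int_{\frac\pi2\operatorname{sgn}Y}^{X}(K_1\hat Q)(X',Y)\,dX',\\
\hat Q(X,Y)&=1+\int_{\frac\pi2\operatorname{sgn}X}^{Y}(K_2\hat P)(X,Y')\,dY' .
\end{aligned}
\end{equation}
Both integral operators preserve nonnegativity. They send bounded continuous functions to continuous ones, also across the axes, since $K_1\to0$ uniformly as $Y\to0$ and $K_2\to0$ uniformly as $X\to0$.

We have $\cos X\ge1-2|X|/\pi$. On either half $0<\pm X<\pi/2$ it follows that
$$
\int|K_1|\,dX\le[1+O(\varepsilon)]\,\frac\pi4\int_0^\infty\frac{ds}{1+s^3}=[1+O(\varepsilon)]\,\frac{\pi^2}{6\sqrt3},
$$
and the same bound holds for the integral of $|K_2|$ in $Y$. Since $\pi^2/(6\sqrt3)<0.95$, these integrals are at most some $\kappa<1$ when $\varepsilon$ is small.

Let $d_j$ and $e_j$ be the suprema of the $j$th term of the Neumann series of \eqref{int} over $XY\ge0$ and over $XY<0$. For $XY\ge0$, each path of integration stays in one quadrant of that kind. For $XY<0$, it passes through one quadrant of each kind. Therefore
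$$
d_{j+1}\le\kappa d_j,\qquad e_{j+1}\le\kappa(d_j+e_j),
$$
so that $d_j\le\kappa^j$ and $e_j\le(j+1)\kappa^j$. The series converges uniformly, and $1\le\hat P,\hat Q\le(1-\kappa)^{-2}$. Thus
\begin{equation}\label{PS}
P\asymp Q\asymp S^{-1/2}.
\end{equation}
The functions $P,Q,P_X,Q_Y$ are continuous and satisfy \eqref{PQ}. Hence \eqref{xt} defines $x,t\in C^1(\Pi)$.

\subsection{Return to the variables $z$ and $t$}

Fix $\varepsilon$; the constants in $\lesssim$ may now depend on it. By \eqref{size}, $v\lesssim\cos X$ and $u\lesssim\cos Y$. Eqs.~\eqref{xt} and \eqref{PS} give
$$
1\lesssim-x_X\lesssim(\cos X)^{-1/2},\qquad 1\lesssim x_Y\lesssim(\cos Y)^{-1/2},\qquad
t_X\gtrsim\frac1{\cos X},\qquad t_Y\gtrsim\frac1{\cos Y}.
$$
So $x$ extends continuously to $\overline\Pi$. It takes its maximum $x_+$ only at the corner $(-\pi/2,\pi/2)$, and its minimum $x_-$ only at $(\pi/2,-\pi/2)$. On approach to any other boundary point, $t\to+\infty$ if $X$ or $Y$ tends to $\pi/2$, and $t\to-\infty$ otherwise. The map $(X,Y)\mapsto(x,t)$ is therefore proper from $\Pi$ into the strip $x_-<x<x_+$.

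Its Jacobian does not vanish, by the signs of the four derivatives. It is also injective. If the increments of $X$ and $Y$ between two distinct points have opposite signs, then $x$ changes, and otherwise $t$ changes. Hence the map is a $C^1$ diffeomorphism onto the whole strip. There $G$ is a $C^1$ function of $(z,t)$ with $D_+f=D_-g=0$. Since $H_\pm\neq0$, Eq.~\eqref{dfg} yields \eqref{char}, and hence \eqref{sys}.

It remains to cross the lines $x=x_\pm$. As $x\to x_\pm$, the point $(X,Y)$ tends to the corresponding corner uniformly in $t$, so $S\to0$ and $G\to G_*$. Inverting \eqref{xt} gives
$$
dX=\frac{v\,(u\,dt-dx)}{(u+v)Q},\qquad dY=\frac{u\,(v\,dt+dx)}{(u+v)P}.
$$
We have $|f'|,|g'|\lesssim S^2$. By \eqref{dfg}, \eqref{size} and \eqref{PS},
$$
|\nabla p+\lambda_\pm\nabla q|\lesssim S^{3/2}.
$$
Since $\lambda_+-\lambda_-\asymp S$, it follows that $|\nabla G|\lesssim S^{1/2}\to0$. The extension $G=G_*$ outside the strip is therefore $C^1$.

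Integrating $dU=p\,dt+q\,dz$ gives a $C^2$ solution on the whole plane, equal to $q_*x+\mathrm{const}$ on each side of the strip. Every $C^2$ function of $x$ is a solution. We may thus continue these two linear pieces, beyond $x_++1$ and $x_--1$, by smooth functions of $x$ that vanish for large $|x|$ and have slope at most $q_*$ in modulus. The result is a localized wave. Inside the strip $|G-G_*|=O(\varepsilon)$, so $\sup\delta U_z^2=2+O(\varepsilon)$.

In the strip $uv>0$, so $w$ has a strict constant sign by \eqref{uv}. Thus $U(x+t,t)$ is strictly monotone in $t$ for $x_-<x<x_+$. It is also bounded and uniformly Lipschitz in $x$, so it converges uniformly to two different profiles as $t\to\pm\infty$.

These profiles can be read off the edges of $\Pi$. As $t\to-\infty$, the left part of the strip corresponds to the edge $Y=-\pi/2$, where $g=0<f$. The right part corresponds to $X=-\pi/2$, where $f=0<g$. As $t\to+\infty$, the left part corresponds to $X=\pi/2$ and the right part to $Y=\pi/2$, so the order is reversed. On all four edges $w=0$ and $u-v=(\delta q^2-2)/a$. The two components therefore appear as humps of $U_z-q_*$ with opposite signs. Restoring $C$, we obtain the second result.

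\begin{theorem}\label{t2}
Let $B=A+\sigma\neq0$ and $A>\sigma$. For every small $\varepsilon>0$, Eq.~\eqref{bi} has a non-rigid localized wave $U\in C^2(\mathbb R^2)$ that vanishes outside a strip $|z-\sqrt C\,t|\le L$ and satisfies
$$
\sup\,(A-\sigma)U_z^2=2+O(\varepsilon).
$$
In the moving frame it tends to two different profiles as $t\to\pm\infty$. Each profile contains two adjacent humps of $U_z-\sqrt{2/(A-\sigma)}$ with opposite signs, and their order is reversed between the two limits.
\end{theorem}

\section{Conclusion}

Theorems~\ref{t1} and \ref{t2} divide the coefficients of Eq.~\eqref{bi} into three classes.
\begin{enumerate}
\item If $B\ne A+\sigma$, there are no localized waves.
\item If $B=A+\sigma$ and either $A\le\sigma$ or $B=0$, the localized waves are exactly $\Phi(z\pm\sqrt C\,t)$, with $\Phi\in C^2$ nonconstant and $\Phi'(\pm\infty)=0$. The classical Born-Infeld equation belongs to this class.
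\item If $B=A+\sigma\neq0$ and $A>\sigma$, there are also non-rigid localized waves, including two-component waves whose components exchange places. Every non-rigid wave reaches $(A-\sigma)U_z^2\ge2$ at every instant, and the constant $2$ is optimal.
\end{enumerate}
No class contains a breather, and the two-frequency pulse \eqref{pulse} is exact only under the conditions \eqref{cond}. These statements concern classical solutions on a zero background. We make no claim about weak solutions, or about the stability of the waves in Theorem~\ref{t2}.

The absence of breathers depends on the particular nonlinearity in Eq.~\eqref{bi}. For example, the equation
$$
(1-U_z)(U_{tt}-U_{zz})+(U_t+U_z)(U_{tz}-U_{zz})=0
$$
also linearizes to the wave equation and is solved by every $\Phi(z-t)$. Direct substitution shows that it has the breathers $U=\Phi(z-t)+\Psi\big(z-t+\sin(z+t)\big)$. Here $\Psi\not\equiv0$ is smooth and supported in $[-1,1]$, and $\Phi$ is smooth and compactly supported with $\Phi(s)=s$ for $|s|\le3$.

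\end{document}
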